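\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title[Spectral criteria for stationary max-stable processes]
{Elementary proofs of the spectral criteria for ergodic properties of stationary max-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

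\begin{abstract}
Dombry and Kabluchko showed that a stationary max-stable process on $\bbZ^d$ or $\bbR^d$ is ergodic exactly when the Ces\`aro averages of its spectral function tend to zero in probability, or equivalently have lower limit zero almost surely. Their proof uses the multiparameter pointwise and stochastic ergodic theorems, the theory of minimal representations, and earlier ergodicity criteria. We prove their theorem, including the earlier criteria, without any of these. The tools are Fatou's lemma, a greedy choice of cubes and Bonferroni's inequality. We also give short proofs of the two companion theorems, on mixing and on mixed moving maxima.
\end{abstract}

\keywords{max-stable process, spectral function, ergodicity, mixing, positive/null decomposition, conservative/dissipative decomposition}
\subjclass[2020]{Primary: 60G70; Secondary: 60G10, 60G60, 37A25, 37A40}
\maketitle

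\section{Statement of main results}

\subsection{Introduction}
Let $\cX$ be $\bbZ^d$ or $\bbR^d$, equipped with the counting or Lebesgue measure $\lambda$. A process $(\eta(x))_{x\in\cX}$ is \emph{max-stable} if, for every $n$, the pointwise maximum of $n$ independent copies of $\eta$ is distributed as $n\eta$. Throughout, $\eta$ is max-stable, stationary and stochastically continuous, with non-degenerate margins. We scale it so that $\bbP[\eta(x)\le z]=\mathrm{e}^{-1/z}$ for $z>0$. By de Haan~\cite{dH84} one has, in law,
\begin{equation}\label{eq:deHaan}
\eta(x)=\bigvee_{i\ge1}U_iY_i(x),\quad x\in\cX.
\end{equation}
Here the $U_i$ form a Poisson process of intensity $u^{-2}\dd u$ on $(0,\infty)$. The \emph{spectral functions} $Y_i$ are independent of it and are i.i.d.\ copies of a non-negative process $Y$. As usual, $\eta$ and $Y$ are taken measurable and separable.

The process $\eta$ can also be generated by a non-singular flow \cite{dHP86,K09,WS10}. The Hopf and Neveu decompositions of the flow then split $\eta$ as $\eta_C\vee\eta_D$ and as $\eta_P\vee\eta_N$; the definitions are given in Sections~\ref{sec:CD} and~\ref{sec:PN}. Dombry and Kabluchko~\cite{DK} found how to read these decompositions, and the ergodic properties of $\eta$, from the behaviour of $Y$ at infinity. The aim of this note is to prove their three main theorems by elementary means.

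\subsection{Ergodic properties of max-stable processes}
In the following statements $Y$ comes from an arbitrary representation~\eqref{eq:deHaan}. Put $B_r=[-r,r]^d\cap\cX$ and
\[
\tau(x)=\bbE[Y(x)\wedge Y(0)],\qquad
A_r(x)=\frac1{\lambda(B_r)}\int_{x+B_r}Y\,\dd\lambda .
\]
Our main concern is the criterion for ergodicity.

\begin{theorem}[{\cite[Theorem 1]{DK}}]\label{th:erg}
The following six statements are equivalent:
\begin{itemize}
\item[(a)] $\eta$ is ergodic;
\item[(b)] $\eta$ is weakly mixing;
\item[(c)] the positive component $\eta_P$ vanishes;
\item[(d)] $\lambda(B_r)^{-1}\int_{B_r}\tau\,\dd\lambda\to0$ as $r\to\infty$;
\item[(e)] $A_r(0)\to0$ in probability as $r\to\infty$;
\item[(f)] $\liminf_{r\to\infty}A_r(0)=0$ almost surely.
\end{itemize}
\end{theorem}

In \cite{DK}, the equivalence of (a)--(d) is quoted from Kabluchko and Schlather~\cite{KS10}, Kabluchko~\cite{K09} and Wang, Roy and Stoev~\cite{WRS13}. Conditions (e) and (f) are obtained by applying the multiparameter Birkhoff theorem to the positive part of the flow and Krengel's stochastic ergodic theorem to the null part. The convergence is then carried over to $Y$ through a minimal representation.

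Our proof, in Section~\ref{sec:PN}, uses none of these results. It starts from the lower limit $L$ in (f), whose existence needs no theorem. By Fatou's lemma, $L$ is the density of a finite invariant measure, which gives (c)~$\Rightarrow$~(f). One covering inequality gives both (f)~$\Rightarrow$~(c) and (f)~$\Rightarrow$~(d), and Bonferroni's inequality gives (d)~$\Rightarrow$~(e). These devices have classical sources. The covering is Vitali's, as used by Wiener~\cite{W39}. The invariance of the lower limit is one of the conclusions of Krengel's theorem \cite[Section~3.4]{K85}. The proof of (d)~$\Rightarrow$~(e) imitates the construction of weakly wandering sets by Hajian and Kakutani~\cite{HK64} and their use in Krengel's proof.

The second theorem concerns mixing.

\begin{theorem}[{\cite[Theorem 2]{DK}}]\label{th:mix}
The following four statements are equivalent:
\begin{itemize}
\item[(a)] $\eta$ is mixing;
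\item[(b)] $\eta$ is mixing of all orders;
\item[(c)] $\tau(x)\to0$ as $x\to\infty$;
\item[(d)] $Y(x)\to0$ in probability as $x\to\infty$.
\end{itemize}
\end{theorem}

The equivalence of (a)--(c) is due to Stoev~\cite{S08} and to Kabluchko and Schlather~\cite{KS10}. The treatment of (d) in \cite{DK} is already elementary, and we claim nothing new for it. The theorem is included because it follows at once from lemmas needed for Theorem~\ref{th:erg}.

The third theorem describes mixed moving maxima.

\begin{theorem}[{\cite[Theorem 3]{DK}}]\label{th:M3}
If the paths of $\eta$ are locally bounded, then the following four statements are equivalent:
\begin{itemize}
\item[(a)] $\eta$ admits a mixed moving maximum representation;
\item[(b)] the conservative component $\eta_C$ vanishes;
\item[(c)] $\int_\cX Y\,\dd\lambda<\infty$ almost surely;
\item[(d)] $Y(x)\to0$ almost surely as $x\to\infty$.
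\end{itemize}
\end{theorem}

The proof in \cite{DK} passes through the structure theorem for processes generated by dissipative flows. On $\bbZ$, Planini\'c and Soulier \cite[Theorem~3.1 and Corollary~3.3]{PS18} found a direct computation, based on the first point where a path attains its maximum. For continuous parameters see Soulier \cite[Theorem~2.9]{So22}, Last~\cite{L21} and Hashorva~\cite{H22}. We use the computation of \cite{PS18}, but maximize the integrals of $Y$ over unit cells. With this choice, the single estimate~\eqref{eq:transport} gives both directions of (c)~$\Leftrightarrow$~(d), on $\bbZ^d$ and $\bbR^d$ alike.

Section~\ref{sec:prelim} proves three standard lemmas. Sections~\ref{sec:CD}, \ref{sec:PN} and~\ref{sec:mix} prove Theorems~\ref{th:M3}, \ref{th:erg} and~\ref{th:mix} respectively, and are independent of one another. From the theory of flows we take only the facts by which $\eta_C$ and $\eta_P$ are defined.

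\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral processes and non-singular flows}
Let $(S,\mu)$ be a $\sigma$-finite measure space. We write $\bbE$ for the $\mu$-integral even if $\mu$ is infinite, and compare subsets of $S$ modulo null sets. A jointly measurable family of functions $Y(x):S\to[0,\infty)$, $x\in\cX$, is a \emph{spectral process} of $\eta$ if
\begin{equation}\label{eq:fdd}
\bbP[\eta(x_1)\le z_1,\dots,\eta(x_n)\le z_n]
=\exp\Big(-\bbE\max_{i\le n}\frac{Y(x_i)}{z_i}\Big)
\end{equation}
for all $n$, $x_i\in\cX$ and $z_i>0$. The process $Y$ in~\eqref{eq:deHaan} is an example. Since $\eta$ is stationary, every shift $Y(\cdot+y)$ of a spectral process is another one. From~\eqref{eq:fdd} we get $\bbE Y(x)=1$ and
\begin{equation}\label{eq:tau}
\bbP[\eta(0)\le1,\eta(x)\le1]=\mathrm{e}^{\tau(x)-2},\qquad
\bbE[Y(x)\wedge Y(y)]=\tau(x-y).
\end{equation}
Thus $\tau$ depends only on $\eta$, and $\tau(x)\to1$ as $x\to0$ by stochastic continuity. Since $\bbE|Y(x)-Y(y)|=2-2\tau(x-y)$, all spectral processes are uniformly $L^1$-continuous, with a common modulus.

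A \emph{non-singular flow} is a jointly measurable action $(\phi_x)_{x\in\cX}$ of $\cX$ on $S$ which preserves null sets. Put $\omega_x=\dd(\mu\circ\phi_x)/\dd\mu$ and $T_xg=\omega_x\cdot(g\circ\phi_x)$ for $g\ge0$. Then $T_xT_y=T_{x+y}$ and
\begin{equation}\label{eq:T}
T_x(g\wedge h)=T_xg\wedge T_xh,\qquad
\int_ET_xg\,\dd\mu=\int_{\phi_x(E)}g\,\dd\mu .
\end{equation}
A \emph{flow representation} of $\eta$ is a spectral process of the form $f_x=T_xf_0$ with \emph{full support}: if $f_0$ vanishes a.e.\ on a set which is invariant modulo null sets, then that set is null. Such representations exist \cite{dHP86,K09,WS10}, and we fix an arbitrary one. By Fubini's theorem, for each $y\in\cX$ and a.e.\ $s\in S$,
\begin{equation}\label{eq:cocycle}
f_{x+y}(s)=\omega_y(s)f_x(\phi_y(s))\quad\text{for $\lambda$-a.e.\ }x.
\end{equation}

\subsection{Homogeneous functionals}
The first lemma expresses the uniqueness of the exponent measure. It is well known; see \cite[Section~2]{MSS14} and, for integrals, \cite[Section~3]{H21}. It allows us to change the spectral process, and in particular to shift it.

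\begin{lemma}\label{lem:hom}
Let each of $\xi_1,\xi_2,\ldots$ be either an evaluation $Y\mapsto Y(x)$ or an integral $Y\mapsto\int_BY\,\dd\lambda$ over a bounded cube. Let $H:[0,\infty)^\bbN\to[0,\infty]$ be a Borel function with $H(0)=0$ and $H(cv)=cH(v)$ for $c>0$. Then $\bbE H(\xi_1(Y),\xi_2(Y),\ldots)$ is the same for all spectral processes $Y$ of $\eta$.
\end{lemma}

\begin{proof}
Because of the common modulus of continuity, each integral is the a.e.\ limit of a sequence of Riemann sums which can be chosen independently of $Y$: it suffices to make the $L^1$ errors summable. We may therefore assume that every $\xi_i$ is an evaluation, at $x_i$ say.

Let $\nu$ be the image of $\mu(\dd s)\,u^{-2}\dd u$ under $(s,u)\mapsto(uY(x_i)(s))_{i\ge1}$. The quantity in question equals $\nu\{H>1\}$. By~\eqref{eq:fdd}, the $\nu$-measure of a finite union of sets $\{v_i>z_i\}$ with $z_i>0$ is finite and determined by $\eta$. By inclusion--exclusion the same holds for finite intersections. These form a $\pi$-system generating the Borel sets of $[0,\infty)^\bbN\setminus\{0\}$, and countably many of them cover this space. Hence $\eta$ determines $\nu$ there.
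\end{proof}

For a spectral process $Y$ put $I=\int_\cX Y\,\dd\lambda$. Part (ii) of the next lemma is the argument of \cite[Section~5.1]{DK}.

\begin{lemma}\label{lem:supp}
{\rm(i)} Each $Y(x)$ vanishes a.e.\ on $\{I=0\}$.

{\rm(ii)} Let $\mu$ be a probability measure, and let $V_n\ge0$ be random variables vanishing a.s.\ on $\{I=0\}$. If $\bbE[V_n\wedge Y(x)]\to0$ for every $x$, then $V_n\to0$ in probability.
\end{lemma}

\begin{proof}
For measurable $E\subset S$, the function $x\mapsto\bbE[Y(x)\ind_E]$ is continuous and has integral $\bbE[I\ind_E]$. Taking $E=\{I=0\}$ gives (i). Now take for $E$ the set where $Y$ vanishes on a countable dense set $\Lambda\subset\cX$. We get $I=0$ a.s.\ on $E$, so the events $\{Y(x)>1/j\}$, with $x\in\Lambda$ and $j\in\bbN$, cover $\{I>0\}$. On each of these countably many events, $V_n\to0$ in probability by Markov's inequality.
\end{proof}

\subsection{Correlations}
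For a bounded measurable functional $F$ write $F_x=F(\eta(\cdot+x))$. We use the customary definitions in terms of correlations. The process $\eta$ is \emph{ergodic} if, for all $F$ and $G$, the average of $\Cov(F_0,G_x)$ over $x\in B_r$ tends to $0$ as $r\to\infty$. It is \emph{weakly mixing} if the same holds for $|\Cov(F_0,G_x)|$, and \emph{mixing} if $\Cov(F_0,G_x)\to0$. It is \emph{mixing of all orders} if $\bbE\prod_{j\le k}F^j_{x_j}\to\prod_{j\le k}\bbE F^j_0$ as $\min_{i\ne j}|x_i-x_j|\to\infty$, for all $k$ and $F^1,\dots,F^k$.

We need Bonferroni's inequality in the form
\begin{equation}\label{eq:bonf}
0\le\sum_{j\le k}b_j-\max_{j\le k}b_j\le\sum_{i<j\le k}b_i\wedge b_j,
\qquad b_1,\dots,b_k\ge0.
\end{equation}
It holds because $b_j=b_j\wedge b_m$ when $b_m$ is the largest term. The following lemma is known from \cite{S08,KS10,WRS13}.

\begin{lemma}\label{lem:cor}
Conditions {\rm(a)}, {\rm(b)}, {\rm(d)} of Theorem~\ref{th:erg} are equivalent, and so are conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~\ref{th:mix}.
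\end{lemma}

\begin{proof}
In both theorems (b) implies (a). By~\eqref{eq:tau}, the indicators of $\{\eta(0)\le1\}$ and $\{\eta(x)\le1\}$ have covariance at least $\mathrm{e}^{-2}\tau(x)$. So (a) implies the condition on $\tau$.

To return to (b), consider events $E_j=\{\eta(x_j+u)\le z_{j,u}\text{ for all }u\in J_j\}$, where the sets $J_j\subset\cX$ are finite and all $z_{j,u}\ge z>0$. Apply~\eqref{eq:bonf} to $b_j=\max_{u\in J_j}Y(x_j+u)/z_{j,u}$. Together with~\eqref{eq:fdd} and~\eqref{eq:tau}, this gives
\begin{align*}
0\le\bbP\Big[\bigcap_jE_j\Big]-\prod_j\bbP[E_j]
&=\mathrm{e}^{-\bbE\max_jb_j}-\mathrm{e}^{-\bbE\sum_jb_j}\\
&\le\frac1z\sum_{i<j}\ \sum_{u\in J_i,\,v\in J_j}\tau(x_i-x_j+u-v).
\end{align*}
So the condition on $\tau$ implies (b) for indicators of such events. These events form a generating $\pi$-system, so their indicators span a dense subspace of $L^p$ of the law of $\eta$ for every $1\le p<\infty$. H\"older's inequality extends (b) to all bounded functionals.
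\end{proof}

\section{Conservative/dissipative decomposition}\label{sec:CD}

\subsection{Definition of the decomposition}
A measurable set $W\subset S$ is \emph{wandering} if its images $\phi_k(W)$, $k\in\bbZ^d$, are pairwise disjoint. In the Hopf partition $S=C\cup D$ into invariant sets, $D$ is a countable union of wandering sets and every wandering subset of $C$ is null. Only integer times enter, also when $\cX=\bbR^d$. The components $\eta_C$ and $\eta_D$ have spectral processes $f_x\ind_C$ and $f_x\ind_D$. By full support, $\eta_C=0$ means $\mu(C)=0$.

A \emph{mixed moving maximum representation} is an equality in law $\eta(x)=\bigvee_iV_iZ_i(x-X_i)$. Here the $(X_i,V_i)$ form a Poisson process of intensity $\lambda(\dd y)\,v^{-2}\dd v$. The $Z_i$ are independent of it and are i.i.d.\ copies of a measurable process $Z\ge0$ with $\bbE\int_\cX Z\,\dd\lambda<\infty$. Equivalently, the functions $(y,\omega)\mapsto Z(x-y,\omega)$ form a spectral process of $\eta$ with respect to the product of $\lambda$ and the underlying probability.

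\subsection{Characterization using spectral functions}
Part (i) below is \cite[Proposition~10]{DK}. Part (ii) is the classical integral test; see \cite[Theorem~6.2]{WS10}.

\begin{proposition}\label{prop:CD}
{\rm(i)} If the paths of $\eta$ are locally bounded and $Y$ is as in~\eqref{eq:deHaan}, then $\{I<\infty\}=\{\lim_{x\to\infty}Y(x)=0\}$.

{\rm(ii)} For the flow representation $Y(x)=f_x$ one has $\{I<\infty\}=D$.
\end{proposition}

\begin{proof}
Let $K=[0,1)^d\cap\cX$ and $a_k=\int_{k+K}Y\,\dd\lambda$ for $k\in\bbZ^d$, so that $I=\sum_ka_k$. On the set $\{I>0,\ a_k\to0\}$, the family $(a_k)$ attains its maximum, and does so at finitely many indices. Partition this set into sets $W_j$, $j\in\bbZ^d$, according to the lexicographically first such index.

\step{Proof of {\rm(i)}.}
Take a countable separating set $\Lambda$ for $Y$, enlarged so that $\Lambda+\bbZ^d=\Lambda$. Let either $M_k=a_k$ for all $k$, or $M_k=\sup_{(k+K)\cap\Lambda}Y$ for all $k$. In the first case $\bbE M_0=1$. In the second case $\bbE M_0<\infty$ by local boundedness, since~\eqref{eq:fdd} gives $\bbP[\sup_{K\cap\Lambda}\eta\le z]=\exp(-\bbE M_0/z)$. Shifting the $k$-th term by means of Lemma~\ref{lem:hom}, we obtain for every $j$
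\begin{equation}\label{eq:transport}
\bbE\Big[\ind_{W_j}\sum_kM_k\Big]=\sum_k\bbE\big[\ind_{W_{j-k}}M_0\big]\le\bbE M_0<\infty .
\end{equation}
On $\{I=0\}$ all $M_k$ vanish a.s., by Lemma~\ref{lem:supp}(i). Hence $\sum_kM_k<\infty$ a.s.\ on $\{a_k\to0\}$. On this event the first choice of $M_k$ gives $I<\infty$, and the second gives $Y(x)\to0$ by separability. Conversely, each of these two properties implies $a_k\to0$. So both events in (i) coincide with $\{a_k\to0\}$.

\step{Proof of {\rm(ii)}.}
By~\eqref{eq:cocycle} we have $a_{i+k}=T_ka_i$, and so $\phi_k^{-1}(W_j)=W_{j+k}$. Thus each $W_j$ is wandering after removal of a null set, and lies in $D$. The set $\{I=0\}$ is invariant, so it is null by Lemma~\ref{lem:supp}(i) and full support. Therefore $\{I<\infty\}\subset\bigcup_jW_j\subset D$. Conversely, for a wandering set $W$, \eqref{eq:T} gives
\[
\int_WI\,\dd\mu=\sum_k\int_{\phi_k(W)}a_0\,\dd\mu\le1 .
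\]
Hence $I<\infty$ a.e.\ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:M3}]
Proposition~\ref{prop:CD}(i) gives (c)~$\Leftrightarrow$~(d). Lemma~\ref{lem:hom}, applied to the functional $\infty\cdot\ind_{\{I=\infty\}}$, shows that if $I<\infty$ a.e.\ for one spectral process, then the same holds for all of them. This gives (a)~$\Rightarrow$~(c) and, with Proposition~\ref{prop:CD}(ii), also (b)~$\Leftrightarrow$~(c).

For (c)~$\Rightarrow$~(a) we use the familiar normalization by the total mass; compare \cite{PS18,DHS18,So22}. Put $Z=Y/I$ on $\{0<I<\infty\}$ and $Z=0$ elsewhere. Let $G(h)=\max_{i\le n}h(x_i)/z_i$. Then $G(Y)=I\,G(Z)$ a.s., so Fubini's theorem and Lemma~\ref{lem:hom} yield
\[
\bbE G(Y)=\int_\cX\bbE[Y(y)G(Z)]\,\lambda(\dd y)
=\int_\cX\bbE[Y(0)G(Z(\cdot-y))]\,\lambda(\dd y).
\]
By~\eqref{eq:fdd}, the process $Z$ under the probability $Y(0)\,\dd\bbP$ provides the representation.
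\end{proof}

\section{Positive/null decomposition}\label{sec:PN}

\subsection{Definition of the decomposition}
Call a non-negative $g\in L^1(\mu)$ an \emph{invariant density} if $T_xg=g$ a.e.\ for every $x$. By~\eqref{eq:T}, this says that the finite measure $g\,\dd\mu$ is preserved by the flow. The \emph{positive part} $P$ is the largest set of the form $\{g>0\}$ with $g$ an invariant density, and the \emph{null part} is $N=S\setminus P$; see \cite[Lemma~2.2]{WRS13} or \cite[Section~4.1]{DK}. The components $\eta_P$ and $\eta_N$ have spectral processes $f_x\ind_P$ and $f_x\ind_N$. By full support, $\eta_P=0$ means $\mu(P)=0$.

\subsection{Characterization using spectral functions}
For any spectral process $Y$ put
\[
L=\liminf_{r\to\infty}A_r(0).
\]
We have $Y\ge0$, and $\lambda(B_{r+c})/\lambda(B_r)\to1$ for each fixed $c$. Comparing nested cubes, we see that $L$ is unchanged, path by path, if the centre $0$ is replaced by any other point or if $r$ is restricted to even integers.

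\begin{lemma}\label{lem:cover}
For every spectral process $Y$ and every non-negative $V\in L^1(\mu)$,
\[
\limsup_{r\to\infty}\frac1{\lambda(B_r)}\int_{B_r}\bbE[V\wedge Y(x)]\,\lambda(\dd x)
\le\bbE\big[Y(0)\ind_{\{L>0\}}\big].
\]
\end{lemma}

\begin{proof}
It suffices to consider integer radii $n$. Put $m_n(x)=\min\{A_{2r}(x):r=1,\dots,n\}$. We claim that, for every path and every $t\ge0$, the set $F=\{x\in B_n:m_n(x)<t\}$ satisfies
\begin{equation}\label{eq:cover}
\int_FY\,\dd\lambda\le4^d\,t\,\lambda(B_n).
\end{equation}
Indeed, attach to each $x\in F$ a cube $x+B_r$ with $r\in\{1,\dots,n\}$ and $A_{2r}(x)<t$. Among these cubes select $y_1+B_{r_1},\,y_2+B_{r_2},\ldots$, each time taking one of largest radius which is disjoint from those already selected. The procedure stops, because all the cubes lie in $B_{2n}$. The cube attached to any $x\in F$ meets a selected cube of at least the same radius, so the sets $y_j+B_{2r_j}$ cover $F$. Since $\lambda(B_{2r})\le2^d\lambda(B_r)$ for integer $r$,
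\[
\int_FY\,\dd\lambda\le t\sum_j\lambda(B_{2r_j})\le2^dt\sum_j\lambda(B_{r_j})
\le2^dt\,\lambda(B_{2n})\le4^dt\,\lambda(B_n).
\]

Now let $\eps>0$. Distinguishing whether $m_n(x)<\eps V$ or not, we have
\[
V\wedge Y(x)\le Y(x)\ind_{\{m_n(x)<\eps V\}}+Y(x)\wedge\frac{m_n(x)}{\eps}.
\]
Average this over $x\in B_n$ and integrate over $S$. The first term is controlled by~\eqref{eq:cover} with $t=\eps V$. The $\mu$-integral of the second term does not depend on $x$, by Lemma~\ref{lem:hom}. Hence
\[
\frac1{\lambda(B_n)}\int_{B_n}\bbE[V\wedge Y(x)]\,\lambda(\dd x)
\le4^d\eps\,\bbE V+\bbE\Big[Y(0)\wedge\frac{m_n(0)}{\eps}\Big].
\]
On $\{L=0\}$ we have $m_n(0)\downarrow0$. By dominated convergence, the limit of the last term is at most $\bbE[Y(0)\ind_{\{L>0\}}]$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:PN}
For the flow representation $Y(x)=f_x$ one has $\{L>0\}=P$.
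\end{proposition}

\begin{proof}
Fatou's lemma gives $\bbE L\le1$, and~\eqref{eq:cocycle} gives $T_yL=\liminf_rA_r(y)=L$ a.e. So $L$ is an invariant density, and $\{L>0\}\subset P$.

Conversely, let $g$ be an invariant density with $\{g>0\}=P$, and let $c>0$. By~\eqref{eq:T}, $\bbE[cg\wedge f_x]=\bbE[cg\wedge f_0]$ for all $x$. Lemma~\ref{lem:cover} with $V=cg$ bounds this number by $\bbE[f_0\ind_{\{L>0\}}]$. Letting $c\to\infty$, we get $\bbE[f_0\ind_P]\le\bbE[f_0\ind_{\{L>0\}}]$. Thus $f_0$ vanishes a.e.\ on the invariant set $P\setminus\{L>0\}$, which is therefore null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erg}]
Conditions (a), (b) and (d) are equivalent by Lemma~\ref{lem:cor}. By Lemma~\ref{lem:hom}, $\bbE L$ has the same value for $Y$ as for the flow representation, so Proposition~\ref{prop:PN} gives (c)~$\Leftrightarrow$~(f). Passing to an a.s.\ convergent subsequence gives (e)~$\Rightarrow$~(f). Lemma~\ref{lem:cover} with $V=Y(0)$ gives (f)~$\Rightarrow$~(d).

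\step{Proof of {\rm(d)}~$\Rightarrow$~{\rm(e)}.}
By (d), any finite sum of translates of $\tau$ has Ces\`aro limit $0$, and hence infimum $0$. So we can choose $x_1,x_2,\ldots$ successively with $\sum_{i<j}\tau(x_j-x_i)\le2^{-j}$ for each $j$. Applying~\eqref{eq:bonf} to $b_j=A_r(0)\wedge Y(x_j)$, we obtain for all $k$ and $r$
\begin{equation}\label{eq:two}
\sum_{j\le k}\bbE[A_r(0)\wedge Y(x_j)]\le\bbE A_r(0)+\sum_{i<j\le k}\tau(x_j-x_i)\le2 .
\end{equation}
For fixed $y$ we have $\bbE|A_r(y)-A_r(0)|\le\lambda((y+B_r)\triangle B_r)/\lambda(B_r)\to0$ as $r\to\infty$. Together with Lemma~\ref{lem:hom}, this shows that for fixed $x$ and $j$,
\[
\bbE[A_r(0)\wedge Y(x_j)]=\bbE[A_r(x-x_j)\wedge Y(x)]=\bbE[A_r(0)\wedge Y(x)]+o(1).
\]
So~\eqref{eq:two} gives $\limsup_r\bbE[A_r(0)\wedge Y(x)]\le2/k$ for every $k$, and this upper limit is $0$. Now (e) follows from Lemma~\ref{lem:supp}(ii), applied along an arbitrary sequence $r_n\to\infty$.
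\end{proof}

\begin{remark}
Lemma~\ref{lem:hom} applies to $\max_iY(x_i)/z_i$ multiplied by the indicator of $\{L>0\}$, $\{L=0\}$, $\{I=\infty\}$ or $\{I<\infty\}$. By Propositions~\ref{prop:CD} and~\ref{prop:PN}, keeping in~\eqref{eq:deHaan} only the spectral functions with one of these four properties produces the law of $\eta_P$, $\eta_N$, $\eta_C$ or $\eta_D$ respectively. This recovers the constructive decompositions of \cite{DK}. It is also stated in \cite[Theorem~14]{DK} that the lower limit $L$ is a limit on $P$. Since $f_x=g\cdot((f_0/g)\circ\phi_x)$ on $P$, this supplement is exactly the pointwise ergodic theorem for the finite invariant measure $g\,\dd\mu$. It is not part of Theorems~\ref{th:erg}--\ref{th:M3}, and we have not used it.
\end{remark}

\section{Mixing}\label{sec:mix}

\begin{proof}[Proof of Theorem~\ref{th:mix}]
Conditions (a), (b) and (c) are equivalent by Lemma~\ref{lem:cor}. Dominated convergence, with majorant $Y(0)$, gives (d)~$\Rightarrow$~(c). Conversely, assume (c) and let $x_n\to\infty$. Then $\bbE[Y(x_n)\wedge Y(x)]=\tau(x_n-x)\to0$ for every $x$. Hence $Y(x_n)\to0$ in probability by Lemma~\ref{lem:supp}.
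\end{proof}

\begin{thebibliography}{99}

\bibitem{DHS18}
C.~Dombry, E.~Hashorva and P.~Soulier.
Tail measure and spectral tail process of regularly varying time series.
\emph{Ann. Appl. Probab.} 28 (2018), 3884--3921.

\bibitem{DK}
C.~Dombry and Z.~Kabluchko.
Ergodic decompositions of stationary max-stable processes in terms of their spectral functions.
\emph{Stochastic Process. Appl.} 127 (2017), 1763--1784. arXiv:1601.00792.

\bibitem{dH84}
L.~de Haan.
A spectral representation for max-stable processes.
\emph{Ann. Probab.} 12 (1984), 1194--1204.

\bibitem{dHP86}
L.~de Haan and J.~Pickands III.
Stationary min-stable stochastic processes.
\emph{Probab. Theory Related Fields} 72 (1986), 477--492.

\bibitem{HK64}
A.~Hajian and S.~Kakutani.
Weakly wandering sets and invariant measures.
\emph{Trans. Amer. Math. Soc.} 110 (1964), 136--151.

\bibitem{H21}
E.~Hashorva.
Shift-invariant homogeneous classes of random fields.
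arXiv:2111.00792.

\bibitem{H22}
E.~Hashorva.
Cluster random fields and random-shift representations.
arXiv:2206.15064.

\bibitem{K09}
Z.~Kabluchko.
Spectral representations of sum- and max-stable processes.
\emph{Extremes} 12 (2009), 401--424.

\bibitem{KS10}
Z.~Kabluchko and M.~Schlather.
Ergodic properties of max-infinitely divisible processes.
\emph{Stochastic Process. Appl.} 120 (2010), 281--295.

\bibitem{K85}
U.~Krengel.
\emph{Ergodic Theorems}.
De Gruyter, Berlin, 1985.

\bibitem{L21}
G.~Last.
Tail processes and tail measures: an approach via Palm calculus.
arXiv:2112.15380.

\bibitem{MSS14}
I.~Molchanov, M.~Schmutz and K.~Stucki.
Invariance properties of random vectors and stochastic processes based on the zonoid concept.
\emph{Bernoulli} 20 (2014), 1210--1233.

\bibitem{PS18}
H.~Planini\'c and P.~Soulier.
The tail process revisited.
\emph{Extremes} 21 (2018), 551--579. arXiv:1706.04767.

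\bibitem{So22}
P.~Soulier.
The tail process and tail measure of continuous time regularly varying stochastic processes.
\emph{Extremes} 25 (2022), 107--173. arXiv:2004.00325.

\bibitem{S08}
S.~A. Stoev.
On the ergodicity and mixing of max-stable processes.
\emph{Stochastic Process. Appl.} 118 (2008), 1679--1705.

\bibitem{WRS13}
Y.~Wang, P.~Roy and S.~A. Stoev.
Ergodic properties of sum- and max-stable stationary random fields via null and positive group actions.
\emph{Ann. Probab.} 41 (2013), 206--228.

\bibitem{WS10}
Y.~Wang and S.~A. Stoev.
On the structure and representations of max-stable processes.
\emph{Adv. in Appl. Probab.} 42 (2010), 855--877.

\bibitem{W39}
N.~Wiener.
The ergodic theorem.
\emph{Duke Math. J.} 5 (1939), 1--18.

\end{thebibliography}

\end{document}
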